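# An energy-barrier proof of the switching threshold for ferromagnetic ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Côte, Courtès, Ferrière and Privat proved that a uniformly magnetized ellipsoid with a single easy axis can be reversed in minimal time, by a field of amplitude at most $U$, exactly when $U$ exceeds a positive threshold. We give a self-contained one-page proof. Its key point is that a weak field cannot push the energy across the midpoint of the first spectral gap of the demagnetizing tensor. The resulting lower bound on the threshold improves the original one and is sharp. We also give short proofs of the other theorems of their paper.

## 1. Statement and background

Fix $\alpha>0$ and $D=\operatorname{diag}(\gamma_1,\gamma_2,\gamma_3)$ with $\gamma_1\le\gamma_2\le\gamma_3$. In an applied field $u(t)\in\mathbb R^3$, the magnetization $m(t)\in\mathbb S^2$ obeys the Landau–Lifshitz equation
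$$
\dot m=B_m(u-Dm),\qquad B_mw:=-m\wedge w-\alpha\, m\wedge(m\wedge w). \tag{1}
$$
For $U>0$, a *$U$-reversal* is a solution on an interval $[0,T]$ with $u$ measurable, $|u|\le U$ a.e., $m(0)=e_1$ and $m(T)=-e_1$. Let $\mathcal T_U$ be the infimum of the durations of all $U$-reversals. A $U$-reversal of duration $\mathcal T_U$ is *optimal*. Put
$$
a=\gamma_2-\gamma_1,\qquad b=\gamma_3-\gamma_1,\qquad \kappa=\sqrt{1+\alpha^2},\qquad U_*=\frac{\alpha a}{2\kappa}.
$$

**Theorem 1.** *There is a number $U_{\rm crit}$ with*
$$U_*\le U_{\rm crit}\le a/2$$
*such that no $U$-reversal exists for $0<U\le U_{\rm crit}$, and an optimal $U$-reversal exists for every $U>U_{\rm crit}$. In particular, $U_{\rm crit}>0$ if and only if $\gamma_1<\gamma_2$.*

### Previous results

The existence of the threshold is the main theorem of Côte, Courtès, Ferrière and Privat [1, Theorem 2]. They also prove $U_{\rm stab}\le U_{\rm crit}\le a/2$ for an explicit constant $U_{\rm stab}$, recalled in Section 4. I know of no other proof for general ellipsoids. All numbering and comparisons below refer to the arXiv version of [1]; I have not compared the proofs with those of the journal version.

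Earlier, Alouges and Beauchard [2] showed that large fields achieve reversal. For $\gamma_2=\gamma_3$, Sun and Wang [3] found the threshold $U_*$ and the minimal time, using rotational symmetry.

### What is new

The main contribution is the simpler proof in Section 2.

| Claim | Proof in [1] | Proof here |
|---|---|---|
| Weak fields cannot reverse | Linearization, Duhamel's formula, matrix exponential bounds in three spectral cases, a cubic fixed-point lemma and a bootstrap (Lemmas 16–17) | The sign of the energy derivative on one level set |
| No reversal at the threshold | Continuous dependence, finite-time estimates for a singular feedback, and Hartman–Grobman (Lemmas 12–14, Appendix B) | Continuous dependence and one slow arc |
| The minimal time is attained | Time rescaling, Banach–Alaoglu and Arzelà–Ascoli | Arzelà–Ascoli |

The only results quoted in our proof are Gronwall's lemma and the Arzelà–Ascoli theorem.

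The bound $U_{\rm crit}\ge U_*$ appears to be new when $\gamma_2<\gamma_3$. Section 4 shows that $U_*\ge\frac92U_{\rm stab}$, and that both bounds in Theorem 1 are the best possible ones not involving $\gamma_3$. Section 3 reproves the remaining theorems of [1]. Neither section is needed for Theorem 1.

Several ingredients are known. The inversion formula (2) is from [2]. The planar path in Step 1 and the scaling of the control in Step 3 appear in [1]. Condition (3) is a Zermelo navigation problem, a viewpoint applied to this equation in [4]. The energy balance is classical, and Step 4 is the standard compactness argument going back to Filippov [5].

## 2. Proof of Theorem 1

Define the energy, the tangential part of $Dm$, and the drift by
$$
E(m)=m\cdot Dm,\qquad g(m)=Dm-E(m)\,m,\qquad f(m)=-\alpha g+m\wedge g .
$$
We have $B_mm=0$. On the tangent plane $m^\perp$, the map $B_mw=\alpha w-m\wedge w$ is $\kappa$ times a rotation. Thus, if $u_\perp$ denotes the tangential part of $u$, equation (1) reads $\dot m-f(m)=B_mu_\perp$, or equivalently
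$$
u_\perp=g(m)+\kappa^{-2}(\alpha\dot m+m\wedge\dot m). \tag{2}
$$
Hence a Lipschitz path in $\mathbb S^2$ solves (1) for some control with $|u|\le U$ if and only if
$$
|\dot m-f(m)|\le\kappa U\quad\text{a.e.} \tag{3}
$$
Since $|f|=\kappa|g|$, a sufficient condition is
$$
|g(m)|+|\dot m|/\kappa\le U\quad\text{a.e.} \tag{4}
$$

Let $S$ be the set of $U>0$ for which a $U$-reversal exists, and put $U_{\rm crit}=\inf S$. If $U\in S$, every larger number is in $S$.

**Step 1: every $U>a/2$ lies in $S$.** On the half-circle $m=(\cos s,\sin s,0)$, $0\le s\le\pi$, we have $|g|=a|\sin s\cos s|\le a/2$. Travelling along it at speed $\kappa(U-a/2)$ satisfies (4).

**Step 2: no $U<U_*$ lies in $S$.** Suppose that $m$ is a $U$-reversal with $0<U<U_*$, so that $a>0$. Since $m\cdot\dot m=0$ and $g\cdot f=-\alpha|g|^2$, condition (3) gives
$$
\frac12\frac{d}{dt}E(m)=g\cdot\dot m\le|g|\,\bigl(\kappa U-\alpha|g|\bigr)\quad\text{a.e.} \tag{5}
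$$
The energy starts at $\gamma_1$ and is at least $\gamma_2$ when the path crosses the circle $m_1=0$. So there is a first time $t_0>0$ at which it equals $c=(\gamma_1+\gamma_2)/2$. Every $\gamma_i$ is at distance at least $a/2$ from $c$. Therefore, at time $t_0$,
$$
|g|=|(D-cI)m|\ge a/2>\kappa U/\alpha .
$$
The right side of (5) is continuous in $t$ and negative at $t_0$. So $E$ is strictly decreasing just before $t_0$, which contradicts $E<c$ on $[0,t_0)$.

**Step 3: $S$ has no least element.** Let $u$ produce a $U$-reversal on $[0,T]$. For $\frac12<\lambda<1$, let $m_\lambda$ be the solution starting at $e_1$ with control $\lambda u$. The right side of (1) is polynomial in $(m,u)$, hence Lipschitz on bounded sets. By Gronwall's lemma, $m_\lambda(T)\to-e_1$ as $\lambda\to1$.

Since $g(-e_1)=0$, we have $|g|\le U/4$ on a small spherical cap centred at $-e_1$. Fix $\lambda$ with $m_\lambda(T)$ in this cap, and continue to $-e_1$ along the shortest arc at speed $\kappa U/4$. By (4), this needs a field of size at most $U/2<\lambda U$. Hence $\lambda U\in S$.

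Steps 1–3 give $S=(U_{\rm crit},\infty)$ and $U_*\le U_{\rm crit}\le a/2$.

**Step 4: for $U\in S$, the minimal time is attained.** Take $U$-reversals $m^n$ with durations $T_n\to\mathcal T_U$. By (3) they are uniformly Lipschitz. By Arzelà–Ascoli, a subsequence converges uniformly on $[0,\mathcal T_U]$ to a Lipschitz path $m$ in $\mathbb S^2$. This path joins $e_1$ to $-e_1$, because $|m^n(\mathcal T_U)+e_1|=O(T_n-\mathcal T_U)$. Integrating (3) and passing to the limit gives
$$
\Bigl|m(t)-m(s)-\int_s^tf(m(r))\,dr\Bigr|\le\kappa U|t-s| .
$$
Dividing by $|t-s|$ shows that $m$ satisfies (3) wherever it is differentiable. So $m$ is an optimal $U$-reversal. ∎

Step 4 also proves [1, Theorem 1], which says that an optimal reversal exists as soon as any reversal does.

## 3. The remaining theorems of [1]

The last statement below involves the adjoint state of Pontryagin's maximum principle. Let $H(m,p,u)=p\cdot B_m(u-Dm)$, viewed as a polynomial on $(\mathbb R^3)^3$. As in [1], an *adjoint state* of a $U$-reversal on $[0,T]$ is a nonzero solution of the linear equation $\dot p=-\partial_mH$ such that $p(T)\perp e_1$ and, for a.e. $t$, the value $u(t)$ maximizes $H(m(t),p(t),\cdot)$ on the closed ball of radius $U$.

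**Theorem 2** ([1, Theorems 4, 5 and 8]).

1. *If $\gamma_1=\gamma_2$, then $U_{\rm crit}=0$. If also $\gamma_2<\gamma_3$, no optimal reversal lies in $\operatorname{span}(e_1,e_2)$.*
2. *If $\gamma_2=\gamma_3$, then $U_{\rm crit}=U_*$, and $\mathcal T_U=\pi\big/\bigl(\kappa\sqrt{U^2-U_*^2}\bigr)$ for $U>U_*$.*
3. *There is $C=C(\alpha,D)$ such that, for $U\ge1+a$, every optimal $U$-reversal with adjoint state $p$ stays within distance $C/U$ of the plane $V=\operatorname{span}(e_1,p(\mathcal T_U))$.*

*Proof of 1.* Theorem 1 gives $U_{\rm crit}=0$. Now let $b>0$ and fix $U>0$. Here $g=bm_3(e_3-m_3m)$, so $f$ vanishes on the circle $m_3=0$. By (3), a reversal inside this circle takes time at least $\pi/(\kappa U)$.

For small $\varepsilon>0$, consider instead the tilted half-circle
$$
x(s)=\cos s\;e_1+\sin s\,(\cos\varepsilon\;e_2-\sin\varepsilon\;e_3),\qquad 0\le s\le\pi .
$$
Put $\tau=x'$ and $\nu=x\wedge\tau=e_3+O(\varepsilon)$. Uniformly in $s$,
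$$
g=-b\varepsilon\sin s\;\nu+O(\varepsilon^2),\qquad f=b\varepsilon\sin s\,(\tau+\alpha\nu)+O(\varepsilon^2).
$$
The speed
$$
\dot s=f\cdot\tau+\sqrt{\kappa^2U^2-(f\cdot\nu)^2}=\kappa U+b\varepsilon\sin s+O(\varepsilon^2)
$$
satisfies (3) with equality. The resulting reversal takes time
$$
\frac{\pi}{\kappa U}-\frac{2b\varepsilon}{(\kappa U)^2}+O(\varepsilon^2),
$$
which is less than $\pi/(\kappa U)$ for small $\varepsilon$. ∎

*Proof of 2* (following Sun and Wang [3]). Write $m=(\cos\theta,\sin\theta\cos\phi,\sin\theta\sin\phi)$. Then $g=a\sin\theta\cos\theta\,\partial_\theta m$, and away from $\pm e_1$ condition (3) becomes
$$
(\dot\theta+\kappa U_*\sin2\theta)^2+\sin^2\theta\,(\dot\phi-a\cos\theta)^2\le\kappa^2U^2 .
$$
Let $U>U_*$. Every reversal contains an arc from $e_1$ to $-e_1$ that avoids both points in between. On this arc, $\dot\theta\le\kappa(U-U_*\sin2\theta)$. Conversely, imposing equality together with $\dot\phi=a\cos\theta$ defines a $U$-reversal. Hence
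$$
\mathcal T_U=\int_0^\pi\frac{d\theta}{\kappa(U-U_*\sin2\theta)}=\frac{\pi}{\kappa\sqrt{U^2-U_*^2}} .
$$
Thus $U_{\rm crit}\le U_*$, and Theorem 1 gives equality. ∎

*Proof of 3.* We use Noether's argument for the angular momentum $L=m\wedge p$. Write $T=\mathcal T_U$, and let $C$ denote constants depending only on $\alpha$ and $D$. Since $p$ is a nonzero solution of a linear equation, we may normalize $|p(T)|=1$.

Step 1 gives $T\le2\pi/U$. Also $|\dot p|\le C(1+U)|p|$, so Gronwall's lemma gives $|p|\le C$ on $[0,T]$. Since $\dot m=\partial_pH$,
$$
\dot L=-\,m\wedge\partial_mH-p\wedge\partial_pH .
$$
The control part $K=p\cdot B_mu$ of $H$ is invariant under simultaneous rotations of $m,p,u$. Differentiating this invariance gives
$$
m\wedge\partial_mK+p\wedge\partial_pK+u\wedge\partial_uK=0 .
$$
The last term vanishes because $u$ maximizes the linear function $K(m,p,\cdot)$ on a ball centred at $0$. So $K$ contributes nothing to $\dot L$. As $H-K$ does not involve $u$, we get $|\dot L|\le C$.

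Finally, $L(T)$ is a unit normal to $V$, and $m(t)\perp L(t)$. Therefore
$$
\operatorname{dist}(m(t),V)=\bigl|m(t)\cdot\bigl(L(T)-L(t)\bigr)\bigr|\le CT\le 2\pi C/U .\qquad ∎
$$

## 4. Quality of the bounds

Throughout this section, $a>0$.

**Comparison with [1].** Let
$$
A=\begin{pmatrix}-\alpha a&-b\\ a&-\alpha b\end{pmatrix},\qquad N=(1+\alpha)\|A\|_2,
$$
and let $\rho$ be the smallest absolute value of the real part of an eigenvalue of $A$. The lower bound of [1, Remark 18], with $\operatorname{Tr}A$ read as $|\operatorname{Tr}A|$, is
$$
U_{\rm stab}=\frac{\rho^2}{3N}\,x-bx^3,\qquad x=\min\Bigl\{1,\frac{\rho}{3\sqrt{Nb}}\Bigr\}.
$$
The second column of $A$ has length $\kappa b$, and $1+\alpha\ge\kappa$, so $N\ge\kappa^2b$. Moreover,
$$
\rho^2\le\det A=\kappa^2ab,\qquad \rho\le\tfrac12|\operatorname{Tr}A|\le\alpha b .
$$
Hence
$$
U_{\rm stab}\le\frac a3\cdot\frac{\alpha}{3\kappa}=\frac29\,U_* .
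$$
So Theorem 1 also contains, and improves, the quantitative estimate of [1].

**Sharpness.** The lower bound $U_*$ is attained when $\gamma_2=\gamma_3$, by part 2 of Theorem 2. The upper bound is approached at the opposite extreme.

**Proposition 3.** *For fixed $\alpha$, we have $U_{\rm crit}/a\to1/2$ as $b/a\to\infty$.*

*Proof.* Subtracting $\gamma_1I$ from $D$ and rescaling time and field, we may take $D=\operatorname{diag}(0,1,b)$. Fix $0<U<1/2$. It suffices to exclude $U$-reversals for large $b$, so suppose that $m$ is one, defined on $[0,T]$.

Put $c=1+\kappa/\alpha$ and assume $b\ge2c$. On the level $E=c$,
$$
|g|=|(D-cI)m|\ge\kappa/\alpha>\kappa U/\alpha .
$$
As in Step 2, this level is never reached, so $m_3^2\le c/b$. We can therefore write
$$
m=(\cos z\cos\phi,\ \cos z\sin\phi,\ \sin z)
$$
with $z,\phi$ Lipschitz, $z(0)=\phi(0)=0$ and $|z|\le\arcsin\sqrt{c/b}$.

Put $\psi=\phi-\alpha^{-1}\int_0^z\sec r\,dr$. Taking the component of (2) along $e_\phi=(-\sin\phi,\cos\phi,0)$ gives
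$$
\frac{\alpha}{\kappa^2}\,\dot\psi=\frac{u\cdot e_\phi}{\cos z}-\frac12\sin2\phi .
$$
Since $\psi(0)=0$ and $\psi(T)$ is an odd multiple of $\pi$, there is a first time $t_0$ with $|\psi(t_0)|=\pi/4$. Let $\sigma$ be the sign of $\psi(t_0)$. For a.e. $t$ near $t_0$,
$$
\frac{\alpha}{\kappa^2}\,\frac{d}{dt}|\psi|\le\frac{U}{\cos z}-\frac\sigma2\sin2\phi .
$$
The right side is continuous in $t$. At $t_0$ it equals $U-\frac12+O(b^{-1/2})$, with a constant depending only on $\alpha$, because $z$ and $\phi-\psi$ are $O(b^{-1/2})$. For large $b$ it is negative, so $|\psi|$ is strictly decreasing just before $t_0$. This contradicts the choice of $t_0$. ∎
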